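# Dispersed Step Sizes Lead Gradient Dynamics to Correlated and Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

The time-average play of projected gradient ascent approaches the set of semicoarse correlated equilibria, but in general not the set of correlated equilibria, and its iterates may cycle. We show that the picture changes when the learners adapt at different speeds. Let each type of a Bayesian game, or each member of a population, run unmodified projected gradient ascent with step sizes $t^{-\alpha}$ for its own exponent $\alpha$. If the exponents have an atomless distribution, then time-average play converges to correlated equilibrium in every game.

If moreover types are diffuse and independent of the exponents, then the last iterate converges to a Bayes–Nash equilibrium, unless play accumulates where the Jacobian of the best response map has a real eigenvalue of at least one. Non-real eigenvalues, however large, are no obstruction. This gives global convergence in classes of games which are neither monotone nor potential, including games where a common step size provably cycles. The same spectral condition exactly characterises a natural form of local stability. When it holds along Harsanyi's tracing path, learning follows that path. The results allow bandit feedback, and both convergence theorems have approximate versions for finitely many types.

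## 1 Introduction

This paper asks where projected gradient ascent [26] leads in a general game. Ahunbay and Bichler [2] showed that its guarantees exceed no-external regret: time-average play approaches the set of *semicoarse* correlated equilibria, which lies between the coarse correlated and the correlated equilibria (CE). They used this refinement to prove convergence to Nash equilibrium in Bertrand competition, a game outside the monotone and potential classes on which most convergence proofs rely.

They also found the limit of this approach. Every linear strategy modification outside their class is profitable along some learning cycle. Later work has characterised the deviations that gradient ascent controls [1, 6, 23], and these do not suffice for CE. Convergence to Nash equilibrium has therefore been pursued one game at a time, by searching for a Lyapunov function [2, 3, 5].

The cycles behind these negative results involve learners who move at the same speed. The algorithm does not require this. Any step sizes $t^{-\alpha}$ with $0<\alpha<1$ satisfy the usual conditions, and learners who choose independently have no reason to choose the same $\alpha$. This raises the question:

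*What does projected gradient ascent converge to when the step sizes of the learners are not coordinated?*

We give an answer which needs neither a potential nor a Lyapunov function.

### 1.1 Contributions

We study the agent-normal form of a Bayesian game, in which each type is a learner. For a game of complete information, the learners in a player role form a population. Our first result concerns all games.

**Theorem (Informal, Theorem 3.1, Corollary 3.2).** *If the exponents have an atomless distribution, then average swap regret vanishes and time-average play converges to (Bayesian) correlated equilibrium. In a private value auction with $m$ equally likely values per bidder, any pairwise distinct exponents give an $O(m^{-1/2})$-correlated equilibrium.*

Our main result concerns the last iterate. Let $b(X)$ be the distribution of best responses to the aggregate play $X$. We assume that types are diffuse enough for $b$ to be smooth, which holds after an arbitrarily small Harsanyi perturbation of any normal-form game. Call $X$ *amplifying* if $Db(X)$ has a real eigenvalue $\ge 1$.

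**Theorem (Informal, Theorems 4.1, 4.2).** *Let the exponents be atomless and independent of the types. Then either play has an amplifying limit point, or it converges to a Bayes–Nash equilibrium. In a game without amplifying points, $m$ randomly drawn learners per role eventually remain within $O(m^{-1/2})$ of equilibrium.*

Equilibria with eigenvalues $\lambda$ such that $\operatorname{Re}\lambda>1$ are unstable for the best response dynamics $\dot X=b(X)-X$. In our theorem only the half-line $[1,\infty)$ matters, and the conclusion is global. It covers perturbed monotone games, binary games without positive feedback loops, and an open set of general-sum bimatrix games of every size. In the perturbed Jordan game, a common exponent cycles forever, while any atomless law of exponents gives convergence (Proposition 4.4).

Finally, the half-line cannot be made smaller, and we can identify the selected equilibrium.

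**Theorem (Informal, Theorems 5.1, 5.2).** *Small displacements from an equilibrium remain proportionally small if and only if it is not amplifying. Learners who start at a common prior with small steps follow the linear tracing procedure, provided that the corresponding spectral condition holds along its path.*

### 1.2 Related Work

Stronger regret guarantees for gradient ascent are developed in [1, 2, 6]. Soleymani, Farina and Jaillet [23] characterise them through exact one-forms, and show that non-zero circulation permits linear regret. Theorem 3.1 is consistent with this lower bound: any one learner can be exploited, but one payoff sequence cannot exploit many exponents. For first-price auctions, Ahunbay, Zheng and Lin [3] obtain time-average results under complete information through cubic potentials. Bürgermeister et al. [5] prove convergence to Bayesian semicoarse equilibria and study these numerically.

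The telescoping comparison of time scales in Theorem 3.1 is due to Dagan, Daskalakis, Fishelson and Golowich [7] and to Peng and Rubinstein [20]. They build swap regret minimisers from synchronised learners which are restarted on a tree. We show that ordinary step sizes can replace this construction, and that the different learners can be the types already present in the game.

The closest predecessor of Theorem 4.1 is the work of Leslie and Collins [19]. They give each *player* a separate time scale, and prove convergence in two-player zero-sum and partnership games and in the examples of Shapley [22] and Jordan [17]. Stabilising a matrix by separated speeds goes back to Fisher and Fuller [9]. We instead disperse speeds *within* each role, and obtain a criterion for arbitrary games. Local stabilisation by distributed delays is familiar in dynamical systems [4]. Heterogeneous population dynamics are studied in [8, 27], and global convergence for special classes of perturbed games in [16]. Our spectral hypothesis is of the kind used in Kellogg's uniqueness theorem [18].

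Hart and Mas-Colell [15] show that autonomous uncoupled dynamics on mixed strategy profiles cannot stabilise equilibrium in all games near Jordan's. Our state is larger and our dynamics depend on time, so their theorem does not apply. Other ways around it use specially designed rules, such as derivative action [21, 24] or random search [10, 11].

## 2 Preliminaries

We write $\|\cdot\|$ for the $\ell_1$ norm, $\mathbf 1$ for the identity map, $\mathbb I$ for an indicator, $e_a$ for a unit vector and $\Pi$ for Euclidean projection.

### 2.1 Bayesian Games & Correlated Equilibria

There are $N$ players, with finite action sets $A_i$ of size at least two. Let $A=\prod_i A_i$, $D=\sum_i|A_i|$ and $K=\prod_i\Delta(A_i)$. We identify a *type* with its payoff table $\theta\in[0,1]^A$. Types are private and independent, with priors $\mu_i$. A normal-form game is the case where every $\mu_i$ is a point mass.

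For $X\in K$, let $v_i(\theta,X)\in[0,1]^{A_i}$ be the vector of expected payoffs against $X_{-i}$. This is the utility gradient of type $\theta$, and
$$\|v_i(\theta,X)-v_i(\theta',X')\|_\infty\le\|\theta-\theta'\|_\infty+\tfrac12\|X-X'\|.\tag{1}$$
Let $\mathrm{br}_i(\theta,X)=e_a$ for the first action $a$ maximising this vector. Let $\mathrm{gap}_i(\theta,X)$ be the difference between its two largest entries.

**Definition 1.** A distribution $\sigma$ of types and actions, consistent with the priors, is a **Bayesian $\epsilon$-correlated equilibrium** if, for every $i$ and every measurable $\phi$,
$$\mathbb E_\sigma\big[\theta_i(\phi(\theta_i,a_i),a_{-i})-\theta_i(a)\big]\le\epsilon .$$

For a normal-form game this is the usual $\epsilon$-CE.

### 2.2 Projected Gradient Ascent with Dispersed Step Sizes

The learners in role $i$ are described by a probability measure $\pi_i$ on pairs $(\theta,\alpha)\in[0,1]^A\times(0,1)$. A **run** starts at a time $S\ge3$ from arbitrary mixed strategies. For $t\ge S$, a learner updates
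$$x_{t+1}=\Pi_{\Delta(A_i)}\big[x_t+t^{-\alpha}g_t\big].$$
Aggregate play is the deterministic sequence $X_t=(\mathbb E_i[x_t])_{i\le N}\in K$, where $\mathbb E_i$ averages over the learners in role $i$ and their feedback. We fix a constant $G\ge D$ and assume
$$\|g_t\|_2\le G\log t,\qquad \big\|\mathbb E[g_t\mid\theta,\alpha,\text{own past}]-v_i(\theta,X_t)\big\|_\infty\le G/\log t.\tag{2}$$

Two instances are of interest.

1. *Finite games.* Each of finitely many types has one exponent and one iterate, and $g_t=v_i(\theta,X_t)$. This is the algorithm of [2], applied to the agent-normal form.
2. *Large populations.* A continuum of learners is randomly matched, and each may observe only its own payoff. Uniform exploration with probability $1/\log t$ and the usual importance-weighted estimate satisfy (2).

## 3 Convergence to Correlated Equilibrium

In this section the prior $\mu_i$ is the type marginal of $\pi_i$, and exponents may depend on types in any way. Write $y_t=\mathbb E[x_t\mid\theta,\alpha]$. The average swap regret in role $i$ is
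$$R_i(T)=\mathbb E_i\Big[\max_{P}\ \frac1{T-S+1}\sum_{t=S}^T\langle Py_t-y_t,\ v_i(\theta,X_t)\rangle\Big],$$
where $P$ ranges over the linear maps of $\Delta(A_i)$ into itself.

Let $w_i(\delta)$ be the supremum, over closed intervals of length $\delta$, of the probability that $\alpha$ lies in the interval. As $\delta\downarrow0$, it decreases to $w_i(0)$, the mass of the heaviest exponent. Let $n_i(h)$ be the least number of sets of $\ell_\infty$-diameter at most $h$ which cover the support of $\mu_i$.

**Theorem 3.1.** *For every run, every role $i$ and every $h\ge0$ with $n_i(h)<\infty$,*
$$R_i(T)\le 2h+\big(n_i(h)+2\big)\,w_i\!\Big(\frac{8\log\log T}{\log T}\Big)+O\Big(\frac1{\log T}\Big).$$
*The last term depends only on $G$ and $S$.*

The idea is as follows. Let $V(c)$ be the payoff of an optimal plan which may change its action every $T^c$ rounds. A learner with exponent $\alpha$ earns about $V(\alpha+\delta)$ or more, since it adapts within such a block. Any modification of its play earns about $V(\alpha-\delta)$ or less, since it hardly moves within the shorter block. As $V$ is monotone and bounded, these two values are close for most $\alpha$. All proofs not given in the text are in Appendix A.

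Define $\sigma_T$ by drawing $t$ uniformly from $\{S,\dots,T\}$, then one learner independently from each role, and then actions from their strategies at time $t$.

**Corollary 3.2.** *The distribution $\sigma_T$ is a Bayesian $\epsilon_T$-correlated equilibrium, where $\epsilon_T=\max_iR_i(T)$. Moreover:*

1. *If the exponents in each role have an atomless law, then $\epsilon_T\to0$.*
2. *In a normal-form game, if these laws have bounded densities, then $\epsilon_T=O(\log\log T/\log T)$.*
3. *Suppose payoffs are $1$-Lipschitz in a private value in $[0,1]$. If each player has $m$ equally likely values with distinct exponents, then $\limsup_T\epsilon_T\le6/\sqrt m$.*

*Proof.* A deviation $\phi(\theta,\cdot)$ is one of the maps $P$, which gives the first claim. For (1), let $T\to\infty$ and then $h\downarrow0$. For (2), take $h=0$. For (3), take $h=m^{-1/2}$, so that $n_i(h)\le\sqrt m+1$, and use $w_i(0)=1/m$. ∎

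The bound in (3) is independent of the number of players and actions. It applies to first-price and all-pay auctions on any bid grid, with asymmetric bidders.

## 4 Last-Iterate Convergence to Nash Equilibrium

**Definition 2.** A Bayesian game is **diffuse** if:

- there is $M$ such that $\mu_i\{\theta:\mathrm{gap}_i(\theta,X)\le r\}\le Mr$ for all $i$, $X\in K$ and $r\ge0$;
- the map $b:K\to K$ given by $b_i(X)=\int\mathrm{br}_i(\theta,X)\,d\mu_i(\theta)$ is continuously differentiable.

A point $X\in K$ is **amplifying** if $Db(X)$, acting on the tangent space of $K$, has a real eigenvalue $\ge1$.

In a diffuse game almost every type has a unique best response. Its Bayes–Nash equilibria thus correspond to the fixed points of $b$, which we call *equilibria*. At an amplifying point, some shift in play is reproduced or enlarged by the responses to it.

**Example 1.** A **perturbation** of a normal-form game $(u_i)$ has types $\theta(a)=u_i(a)+\xi(a_i)$, rescaled into $[0,1]$. Here the private noise $\xi\in\mathbb R^{A_i}$ has a continuous, compactly supported density, and may be arbitrarily small (cf. [12]). Every perturbation is diffuse; see Appendix A.4.

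From now on, $\nu$ is any atomless probability measure on $(0,1)$, and $F$ is its distribution function.

**Theorem 4.1.** *Let the game be diffuse, and let $\pi_i=\mu_i\otimes\nu$ for every $i$. For every run, either $(X_t)$ has an amplifying limit point, or $X_t$ converges to an equilibrium $X^*$ and*
$$\mathbb E_i\|x_t-\mathrm{br}_i(\theta,X^*)\|\to0\quad\text{for every }i.$$
*In particular, if the game has no amplifying point, then every run converges to a Bayes–Nash equilibrium.*

To see why real eigenvalues are the ones that matter, consider a window of length $t^\alpha$. Learners with larger exponents are frozen on it. Suppose those with smaller exponents, who have mass $s=F(\alpha)$, are best responding. Then $X-s\,b(X)$ is constant on the window. Away from amplifying points this map is locally injective, so $X$ is constant too. This allows slightly slower learners to find their best responses. The proof turns this observation into an induction on $\alpha$.

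The argument tolerates sampling error. Define the **discrepancy** of $\pi$ by
$$\varepsilon=\sup\,|\pi_i(H\times I)-\mu_i(H)\,\nu(I)|.$$
The supremum is over roles $i$, intervals $I$, and sets $H$ of the form $\{\mathrm{br}_i(\cdot,X)=e_a\}$ or $\{\mathrm{gap}_i(\cdot,X)\le r\}$.

**Theorem 4.2.** *Let the game be diffuse without amplifying points, and let $\mathcal E$ be its set of equilibria. There is a constant $C$, depending only on the game, such that every run with discrepancy $\varepsilon$ satisfies*
$$\limsup_{t}\ \mathrm{dist}(X_t,\mathcal E)\le C\varepsilon,\qquad\limsup_t\ \mathbb E_i\|x_t-\mathrm{br}_i(\theta,X_t)\|\le C\varepsilon .$$

Each set $H\times I$ is a Boolean combination of boundedly many half-spaces, so these sets have finite VC dimension. If $\pi_i$ is the empirical measure of $m$ independent draws from $\mu_i\otimes\nu$, the VC law of large numbers [25, §8.3] therefore gives $\mathbb E[\varepsilon]=O(m^{-1/2})$. Theorem 4.2 is then a statement about all late iterates of gradient ascent in one finite game.

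### 4.1 Games Without Amplifying Points

For an action set $A_i$, let $Q_i$ be the matrix with columns $e_a-e_{a'}$ for $a<a'$.

**Proposition 4.3.** *No perturbation of any of the following normal-form games has an amplifying point.*

1. *Monotone games, where the utility gradient $v$ satisfies $\langle Z,Dv(X)Z\rangle\le0$ for all $X$ and all tangent $Z$.*
2. *Binary-action games without positive feedback loops. That is, let $z_j$ be the probability of the first action of player $j$, and let $d_i(z)$ be the payoff advantage of the first action of player $i$. Then $\prod_{l}\partial d_{i_l}/\partial z_{i_{l+1}}\le0$ at every $z$, for every cycle $i_1,\dots,i_k$ of distinct players.*
3. *Bimatrix games $(U,W)$ in which corresponding square minors of $Q_1^TUQ_2$ and $-Q_1^TWQ_2$ never have opposite signs. This class contains an open neighbourhood of almost every zero-sum game.*

The next example shows that dispersion is responsible for the convergence.

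**Example 2.** In Jordan's game [17], the players $i\in\mathbb Z_3$ choose $a_i=\pm1$ and receive $\frac12-\frac14a_ia_{i-1}$. Its only feedback loop is negative, so it belongs to class (2). Consider a perturbation with $\|\xi\|_\infty\le\varsigma/4$.

**Proposition 4.4.** *Let $\varsigma$ be sufficiently small. If all learners use exact gradients and one common exponent, then some run in Example 2 does not converge. If $\pi_i=\mu_i\otimes\nu$ for any atomless $\nu$, then every run converges to equilibrium.*

## 5 Equilibrium Selection & Local Stability

We now allow amplifying points and multiple equilibria. Throughout this section the game is diffuse and $\pi_i=\mu_i\otimes\nu$. A run **starts within $\delta$ of** $p\in K$ if
$$\sum_i\int\big\|\mathbb E_i[x_S\mid\alpha]-p_i\big\|\,d\nu(\alpha)\le\delta .$$
Its clock is
$$\ell(t)=\frac{\log(t-S+1)}{\log t},\qquad s(t)=F(\ell(t)).$$
The quantity $s(t)$ rises from $0$ to $1$. It is the share of learners who have had time to respond.

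A **tracing path** from $p$ is a continuous $\gamma:[0,1]\to K$ such that
$$\gamma(s)=(1-s)\,p+s\,b(\gamma(s)).$$
For two players this is the linear tracing procedure of Harsanyi [13], on which the selection theory of [14] is built. For more players it is the variant in which opponents remain at the prior independently of each other.

**Theorem 5.1.** *Let $\gamma$ be a tracing path from $p$ such that $s\,Db(\gamma(s))$ has no real eigenvalue $\ge1$ for any $s\in[0,1]$. Then there are $C,\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is $S_0$ such that every run starting within $\delta$ of $p$ at a time $S\ge S_0$ satisfies*
$$\sup_{t\ge S}\|X_t-\gamma(s(t))\|\le C\delta,\qquad X_t\to\gamma(1).$$

Call an equilibrium $X^*$ **proportionally stable** if there is $C$ such that, for each small enough $\delta>0$, all runs that start within $\delta$ of $X^*$ at a late enough time remain within $C\delta$ of it.

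**Theorem 5.2.** *An equilibrium is proportionally stable if and only if it is not amplifying. In that case, all runs that start close enough to it and late enough converge to it.*

**Example 3.** In Shapley's game [22], $v_1=PX_2$ and $v_2=PX_1$, where $P$ is the cyclic shift of three actions. Perturb both players by the same exchangeable noise. The uniform profile is then an equilibrium, and symmetry gives $Db(Z_1,Z_2)=c\,(PZ_2,PZ_1)$ there, for some $c\ge0$. The eigenvalues are $\pm c\,e^{\pm2\pi \mathrm i/3}$. The equilibrium is therefore proportionally stable, however small the noise.

## 6 Concluding Remarks & Insights

The guarantees of a single gradient learner understate those of many. Dispersed speeds close the gap between semicoarse and correlated equilibrium. They also leave real amplification as the only obstruction to Nash convergence, so that convergence can be certified by an eigenvalue computation.

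Our results have three limitations. First, they are slow: the rate in Theorem 3.1 is logarithmic, and our constant in Theorem 4.2 is exponential in the conditioning of the maps $\mathbf 1-sDb$. Second, Theorem 4.1 does not decide what happens to runs that keep approaching amplifying points. Third, we do not claim that first-price auctions satisfy its hypotheses. For them we obtain Corollary 3.2, and we do not settle the case of a common step size studied in [5].

## A Omitted Proofs

### A.1 Proof of Theorem 3.1

Let $L=\log T$ and $\delta=4\log L/L$, so that $T^\delta=L^4$. Let $\mathcal J$ be the set of integers in $(T/L,T]$. For large $T$ it lies in the run and has at least $T/2$ elements. Averaging over $\mathcal J$ instead of $[S,T]$ changes the regret by $O(1/L)$.

Fix $\theta$ and write $v_t=v_i(\theta,X_t)$. For $c\in[0,1]$, cut $\mathcal J$ from the left into blocks of length $2^{\lfloor c\log_2T\rfloor}$, the last possibly shorter. Set
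$$V_\theta(c)=\frac1{|\mathcal J|}\sum_{\text{blocks }B}\ \max_a\sum_{t\in B}v_t(a).$$
The partitions are nested, so $V_\theta:[0,1]\to[0,1]$ is non-increasing. By (1), $|V_\theta-V_{\theta'}|\le\|\theta-\theta'\|_\infty$.

Now fix $\alpha\in[\delta,1-\delta]$. On $\mathcal J$, the step $\eta_t=t^{-\alpha}$ lies between $T^{-\alpha}$ and $LT^{-\alpha}$.

*The learner's payoff.* Projection is non-expansive, so
$$\langle e_a-x_t,g_t\rangle\le\frac{\|x_t-e_a\|_2^2-\|x_{t+1}-e_a\|_2^2}{2\eta_t}+\frac{\eta_t}2\|g_t\|_2^2 .$$
Sum this over a block $B$. The squared diameter of the simplex is $2$ and $\eta_t$ decreases, so the first terms sum to at most $T^\alpha$. Each second term is at most $G^2L^3T^{-\alpha}\le G^2/L$. Taking expectations and using (2),
$$\sum_{t\in B}\langle e_a-y_t,v_t\rangle\le T^\alpha+O(|B|/L).$$
For $c=\alpha+\delta$ there are at most $2|\mathcal J|/(T^\alpha L^4)+1$ blocks. Since $T^\alpha/|\mathcal J|\le2/L^4$, we obtain
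$$\frac1{|\mathcal J|}\sum_{t\in\mathcal J}\langle y_t,v_t\rangle\ge V_\theta(\alpha+\delta)-O(1/L).$$

*The modified payoff.* For $c=\alpha-\delta$, a block has length at most $T^\alpha/L^4$. Within it, $y_t$ moves by at most $G/L^2$ in Euclidean norm. Replacing $y_t$ by its value at the start of its block gives, for every $P$,
$$\frac1{|\mathcal J|}\sum_{t\in\mathcal J}\langle Py_t,v_t\rangle\le V_\theta(\alpha-\delta)+O(1/L).$$
Thus the swap regret of this learner is at most $V_\theta(\alpha-\delta)-V_\theta(\alpha+\delta)+O(1/L)$.

*Averaging.* For any non-increasing $V:[0,1]\to[0,1]$,
$$V(\alpha-\delta)-V(\alpha+\delta)=\int_0^1\mathbb I\big[V(\alpha+\delta)\le z<V(\alpha-\delta)\big]\,dz .$$
For fixed $z$, the exponents for which the indicator equals $1$ form a set of diameter at most $2\delta$. Hence the left side has integral at most $w_i(2\delta)$ under $\pi_i$.

Partition the types into $n_i(h)$ cells of diameter at most $h$. In each cell, replace $V_\theta$ by the function of one representative, at a total cost of $2h$. Each cell then contributes at most $w_i(2\delta)$. The exponents outside $[\delta,1-\delta]$ contribute at most $2w_i(2\delta)$. ∎

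### A.2 Fast Learners Track Their Best Responses

Write $W_t(c)$ for the set of integers in $[t-t^c,t]$, and let $\Psi_s(X)=X-s\,b(X)$. By dominated convergence, uniformly over runs with a given $\pi$,
$$\|X_{t+1}-X_t\|\le\sum_i\mathbb E_i\min\{2,\sqrt D\,G\,t^{-\alpha}\log t\}\longrightarrow0 .\tag{3}$$

**Lemma A.1.** *Consider a learner $(\theta,\alpha)$ in role $i$.*

*(a) For $S\le t'\le t$, we have $\|x_t-x_{t'}\|_2\le G\,(t-t'+1)\,t^{-\alpha}\log t/(1-\alpha)$.*

*(b) Let $\alpha<c<1$ and $0<h\le1$. Suppose $W_t(c)$ lies in the run, and one action $a$ exceeds all others by at least $h$ in $v_i(\theta,X_\tau)$ for all $\tau\in W_t(c)$. Then $\mathbb E[\|x_t-e_a\|_2^2\mid\theta,\alpha]\le\zeta(t)$. The function $\zeta$ depends only on $\alpha,c,h,G$, and it tends to $0$.*

*Proof.* (a) The mean of $\tau^{-\alpha}$ over $t'\le\tau\le t$ is at most its mean over $1\le\tau\le t$, which is at most $t^{-\alpha}/(1-\alpha)$. Now sum the step lengths.

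(b) Take $t$ so large that the window lies in $[t/2,t]$ and the bias in (2) is at most $h/4$ on it. The conditional mean $\bar g_\tau$ of $g_\tau$ then satisfies
$$\langle\bar g_\tau,x_\tau-e_a\rangle\le-\tfrac h2\big(1-x_\tau(a)\big)\le-\tfrac h4\|x_\tau-e_a\|_2^2 .$$
Let $d_\tau=\mathbb E[\|x_\tau-e_a\|_2^2\mid\theta,\alpha]$. It follows that
$$d_{\tau+1}\le(1-h\eta_\tau/2)\,d_\tau+\eta_\tau^2G^2\log^2t,\qquad t^{-\alpha}\le\eta_\tau\le2t^{-\alpha}.$$
With $q=4G^2t^{-\alpha}\log^2t/h$, this gives $d_{\tau+1}-q\le(1-h\eta_\tau/2)(d_\tau-q)$. Hence $d_t\le q+2\exp(-h\lfloor t^c\rfloor t^{-\alpha}/2)$, which tends to $0$. ∎

**Lemma A.2.** *Suppose $\mathbf 1-sDb(X)$ is invertible for all $(s,X)$ in a compact set $\mathcal P\subseteq[0,1]\times K$. Then there are $\kappa\ge1$ and $r\in(0,1]$ with the following property. If $(s,X)\in\mathcal P$ and $X',X''\in K$ are within $r$ of $X$, then $\mathbf 1-sDb(X')$ is invertible and*
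$$\|X'-X''\|\le\kappa\,\|\Psi_s(X')-\Psi_s(X'')\| .$$

*Proof.* Choose $\kappa$ so that $\|(\mathbf 1-sDb(X))^{-1}\|\le\kappa/2$ on $\mathcal P$. Choose $r$ so that $\|Db(X')-Db(X)\|\le1/\kappa$ whenever $\|X'-X\|\le r$. This gives invertibility. Integrating $D\Psi_s$ along the segment from $X'$ to $X''$ gives the inequality. ∎

Fix $\pi$, with discrepancy $\varepsilon$. For an interval $I$ of exponents, define
$$Y_t(I)=\big(\mathbb E_i\big[x_t\,\mathbb I[\alpha\in I]\big]\big)_{i\le N},\qquad \mathrm{err}_t(I)=\sum_i\mathbb E_i\big[\|x_t-\mathrm{br}_i(\theta,X_t)\|\,\mathbb I[\alpha\in I]\big].$$
By the definition of discrepancy,
$$\|Y_t(I)-\nu(I)\,b(X_t)\|\le\mathrm{err}_t(I)+D\varepsilon .\tag{4}$$

Fix also a compact set $\mathcal C\subseteq K$ and $\bar\alpha\in(0,1]$, and let $\bar s=F(\bar\alpha)$. Consider a sequence of runs, with a time $t_n\to\infty$ marked in the $n$th run. The runs share $\pi$ and $G$, but their starting times and initial strategies may differ. Call the sequence **admissible** if, for every $c<\bar\alpha$, the window $W_{t_n}(c)$ eventually lies in the $n$th run and
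$$\max_{\tau\in W_{t_n}(c)}\mathrm{dist}(X_\tau,\mathcal C)\to0 .$$

Subsequences of an admissible sequence are admissible. So is any sequence of times $t_n'\in W_{t_n}(c_0)$ in the same runs, for fixed $c_0<\bar\alpha$. Indeed, if $\max\{c,c_0\}<c'<\bar\alpha$, then eventually $W_{t'_n}(c)\subseteq W_{t_n}(c')$.

**Proposition A.3.** *Suppose $\mathbf 1-sDb(X)$ is invertible on $[0,\bar s]\times\mathcal C$. There is $C_0$, depending only on the game, $\mathcal C$ and $\bar s$, such that every admissible sequence satisfies*
$$\limsup_n\ \mathrm{err}_{t_n}\big((0,\bar\alpha)\big)\le C_0\,\varepsilon .$$

*Proof.* For $c<\bar\alpha$, let
$$\Omega(c)=\sup\ \limsup_n\ \max_{\tau\in W_{t_n}(c)}\|X_\tau-X_{t_n}\|\ \le\ 2N,$$
where the supremum is over all admissible sequences.

*Step 1: oscillation bounds the tracking error.* Take an admissible sequence, an interval $I\subseteq(0,c)$ and $h\in(0,1]$. For large $n$, the oscillation on $W_{t_n}(c)$ is at most $\Omega(c)+h$.

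By (1), a type with $\mathrm{gap}_i(\theta,X_{t_n})>\Omega(c)+2h$ has the same best action throughout the window, with margin at least $h$. By Lemma A.1(b) and dominated convergence over $\alpha\in I$, such learners contribute $o(1)$ to $\mathrm{err}_{t_n}(I)$. The other learners with $\alpha\in I$ have mass at most $M(\Omega(c)+2h)\nu(I)+\varepsilon$ in each role. Letting $h\downarrow0$,
$$\limsup_n\ \mathrm{err}_{t_n}(I)\le2N\big(M\nu(I)\,\Omega(c)+\varepsilon\big).\tag{5}$$
With $\Lambda=2NM+2N+D$, inequality (4) then gives
$$\limsup_n\|Y_{t_n}(I)-\nu(I)\,b(X_{t_n})\|\le\Lambda\big(\nu(I)\,\Omega(c)+\varepsilon\big).\tag{6}$$

*Step 2: tracking errors bound the oscillation.* Take $\kappa$ and $r$ from Lemma A.2 for $\mathcal P=[0,\bar s]\times\mathcal C$. Set $B=16N\kappa\Lambda/r$ and $J=\lceil2B\rceil$.

Choose $0=c_0<c_1<\dots<c_J<\bar\alpha$ such that the intervals $I_j=(c_{j-1},c_j)$ have $\nu(I_j)\le2/J$, and no $c_j$ is an atom of the exponent law of any $\pi_i$. This is possible because $F$ is continuous and there are only countably many atoms. We may take $c_J$ arbitrarily close to $\bar\alpha$. Write $\Omega_j=\Omega(c_j)$.

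Fix $k\le J$ and an admissible sequence whose oscillation on $W_{t_n}(c_k)$ converges to some $\omega$. By (3), we can choose $t_n'\in W_{t_n}(c_k)$ with
$$\|X_{t_n'}-X_{t_n}\|\to\min\{\omega,r/2\}.$$
For large $n$, both points are within $r$ of a single point of $\mathcal C$. With $s=F(c_k)$, we have the identity
$$\Psi_s(X_t)=\sum_{j\le k}\big[Y_t(I_j)-\nu(I_j)\,b(X_t)\big]+Y_t\big((c_k,1)\big).$$
By Lemma A.1(a) and dominated convergence, the last term changes by $o(1)$ between $t_n'$ and $t_n$. Both $(t_n)$ and $(t_n')$ are admissible, so (6) with $c=c_j$ bounds the $j$th bracket at both times. Lemma A.2 yields
$$\min\{\omega,r/2\}\le2\kappa\Lambda\sum_{j\le k}\big(2\Omega_j/J+\varepsilon\big).$$
The left side is at least $r\omega/(4N)$, since $\omega\le2N$ and $r\le1$. Taking the supremum over admissible sequences,
$$\Omega_k\le\frac BJ\sum_{j\le k}\Omega_j+BJ\varepsilon\le\frac12\sum_{j\le k}\Omega_j+BJ\varepsilon .$$

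*Step 3: induction.* Rearranging gives $\Omega_k\le\sum_{j<k}\Omega_j+2BJ\varepsilon$, and hence $\Omega_k\le2^kBJ\varepsilon$. By (5),
$$\limsup_n\ \mathrm{err}_{t_n}\big((0,c_J)\big)\le2N\,(M\,2^JBJ+1)\,\varepsilon=:C_0\,\varepsilon .$$
The constant does not depend on $c_J$. The mass of the learners with $\alpha\in[c_J,\bar\alpha)$ tends to $0$ as $c_J\uparrow\bar\alpha$, which completes the proof. ∎

### A.3 Proofs of Theorems 4.1 and 4.2

Note that $X$ is not amplifying exactly when $\mathbf 1-sDb(X)$ is invertible for all $s\in[0,1]$.

*Theorem 4.1.* Let $\mathcal C$ be the set of limit points of the run, and suppose that it contains no amplifying point. With $\bar\alpha=1$, the times $t_n=S+n$ in this one run form an admissible sequence. Since $\varepsilon=0$, Proposition A.3 gives $\mathrm{err}_t((0,1))\to0$. By (4), $X_t-b(X_t)\to0$.

Thus $\mathcal C$ consists of equilibria. They are isolated by Lemma A.2 with $s=1$, so $\mathcal C$ is finite. By (3) it is a single point $X^*$. Finally, by (1), $\mathrm{br}_i(\theta,X_t)=\mathrm{br}_i(\theta,X^*)$ outside a set of types of measure at most $M\|X_t-X^*\|$. ∎

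*Theorem 4.2.* Apply Proposition A.3 with $\mathcal C=K$ and $\bar\alpha=1$. This gives the second claim. By (4) it also gives $\limsup_t\|\Psi_1(X_t)\|\le(C_0+D)\varepsilon$.

The set $\mathcal E$ is non-empty by Brouwer's theorem. Moreover $\mathrm{dist}(X,\mathcal E)\le C'\|\Psi_1(X)\|$ on $K$, for some $C'$. Within distance $r$ of $\mathcal E$ this is Lemma A.2, and elsewhere it follows from compactness. The first claim follows. ∎

### A.4 Proofs for Perturbed Games

*Example 1.* Each difference $\xi(a)-\xi(a')$ has a bounded density, which gives the condition on gaps. We have $b_i(X)=\chi_i(v_i(X))$, where $v_i$ is the unperturbed utility gradient and
$$\chi_i(v)_a=\Pr\big[\xi(a')-\xi(a)\le v_a-v_{a'}\ \text{for all }a'\ne a\big].$$
The vector of these differences has a continuous, compactly supported density. So $\chi_i$ is $C^1$, and its Jacobian $L_i$ has non-positive off-diagonal entries and zero row sums.

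As in [16], $L_i$ is symmetric, because $\chi_i$ is the gradient of $v\mapsto\mathbb E\max_a(v_a+\xi(a))$. Hence $L_i$ is a weighted graph Laplacian: $L_i=Q_i\Gamma_iQ_i^T$ with $\Gamma_i\ge0$ diagonal. Writing $L=\mathrm{diag}(L_i)$, we have $Db=L\,Dv$.

*Proposition 4.3.* We show that $Db$ has no positive eigenvalue $\lambda$.

(1) Suppose $Lw=\lambda Z$, where $w=Dv\,Z$. Then $0\le\langle Lw,w\rangle=\lambda\langle Z,Dv\,Z\rangle\le0$. So $Lw=0$, and $Z=0$.

(2) In the coordinates $z$, the matrix $Db$ arises from $(\partial d_i/\partial z_j)$ by scaling rows by non-negative numbers. It has zero diagonal, and its cycle products are non-positive. In the expansion of $\det(\lambda\mathbf 1-Db)$ over permutations, each non-trivial cycle contributes minus its product. The determinant is therefore at least $\lambda^N>0$.

(3) Let $\tilde U=Q_1^TUQ_2$ and $\tilde W=Q_1^TWQ_2$. If $\lambda\ne0$ is an eigenvalue of $Db$, then $\lambda^2$ is an eigenvalue of $L_1UL_2W^T$, and hence of $\Gamma_1\tilde U\Gamma_2\tilde W^T$. By the Cauchy–Binet formula, all principal minors of $-\Gamma_1\tilde U\Gamma_2\tilde W^T$ are non-negative. So $\det(\lambda^2\mathbf 1-\Gamma_1\tilde U\Gamma_2\tilde W^T)>0$ for $\lambda>0$, a contradiction.

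For the last claim, a minor of $\tilde U$ vanishes identically if the chosen columns of $Q_1$ or of $Q_2$ are dependent. Otherwise it is a non-zero polynomial in $U$. For almost every $U$, none of the latter minors vanishes, and then the sign condition holds in a neighbourhood of $(U,-U)$. ∎

*Proposition 4.4.* The second claim follows from Theorem 4.1 and Proposition 4.3(2).

For the first, describe a strategy by $z=x(+1)-x(-1)$, and let $Z_i$ be its mean in role $i$. With $h_t=t^{-\alpha}/2$, a learner in role $i$ updates
$$z\leftarrow\Pi_{[-1,1]}\big[z+h_t(\xi'-Z_{i-1})\big],$$
where its constant $\xi'$ satisfies $|\xi'|\le\varsigma$. Start so late that $2h_t\le\varsigma$.

Say that a *phase* begins when all of role 2 is at $1$, all of role 3 is at $-1$, and all of role 1 is within $5\varsigma$ of $-\frac14$. Measure time $\tau$ within the phase by summing the $h_t$.

Consider the projected system $\dot z_i=-z_{i-1}$, started at $(-\frac14,1,-1)$. For $\tau\le\frac85$ its solution has $z_3=-1$ and $z_1=\min\{\tau-\frac14,1\}$. The coordinate $z_2$ equals $1$ until $\tau=\frac14$, then $1-\frac12(\tau-\frac14)^2$ until $\tau=\frac54$, and then $\frac74-\tau$.

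This solution satisfies the noiseless recursion up to an error $O(h_t^2)$ per step. Projection is non-expansive, so the largest distance $d$ of a learner from the solution grows in one step to at most $(1+h_t)d+O(\varsigma h_t)$. Hence $d=O(\varsigma)$ for $\tau\le\frac85$.

It follows that $Z_2$ first drops to $\frac14$ or below at a time $\frac32+O(\varsigma)$. For small $\varsigma$, the following hold at that moment.

- Role 3 is still at $-1$, since its drifts have been negative.
- Role 1 has reached $1$, since its drifts have been at least $1-\varsigma$.
- Role 2 is within $5\varsigma$ of $\frac14$. Its members started together and their drifts differ by at most $2\varsigma$, so they are within $4\varsigma$ of each other. Their mean is within $\varsigma$ of $\frac14$.

The map $(z_1,z_2,z_3)\mapsto(-z_2,-z_3,-z_1)$ preserves the form of the recursion, and sends this state to the beginning of a phase. So phases follow each other forever. In each, some $Z_i$ moves by more than $1$. ∎

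### A.5 Proofs of Theorems 5.1 and 5.2

*Theorem 5.1.* By hypothesis, Lemma A.2 applies to $\mathcal P=\{(s',\gamma(s)):0\le s'\le s\le1\}$. Let $C=2\kappa$, $\delta_0=r/C$ and $\rho=C\delta$.

Suppose the bound fails for runs with starting times $S_n\to\infty$. Let $t_n$ be the first time at which $\|X_t-\gamma(s(t))\|>\rho$. The initial error is at most $\delta$, so $t_n>S_n$. The increments of $X_t$ vanish by (3), and those of $\ell(t)$ lie in $[0,\log2/\log S_n]$. Along a subsequence we therefore have
$$\ell(t_n)\to\bar\alpha,\qquad X_{t_n}\to Z,\qquad\|Z-\gamma(\bar s)\|=\rho,\qquad\text{where }\bar s=F(\bar\alpha).$$
Let $\mathcal C$ be the closed ball of radius $\rho$ about $\gamma(\bar s)$ in $K$. By Lemma A.2, $\mathbf 1-sDb$ is invertible on $[0,\bar s]\times\mathcal C$.

Note that $t_n-S_n+1=t_n^{\ell(t_n)}$. So for $c<\bar\alpha$, the window $W_{t_n}(c)$ eventually lies in the run, and $\ell\to\bar\alpha$ uniformly on it. By the choice of $t_n$, the sequence is admissible. Proposition A.3 and (4) give
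$$Y_{t_n}\big((0,\bar\alpha)\big)\to\bar s\,b(Z).$$
This holds trivially if $\bar\alpha=0$.

By Lemma A.1(a), each learner with $\alpha>\bar\alpha$ has moved by $o(1)$ since time $S_n$. Hence
$$\limsup_n\big\|Y_{t_n}\big((\bar\alpha,1)\big)-(1-\bar s)\,p\big\|\le\delta .$$
Since $\Psi_{\bar s}(\gamma(\bar s))=(1-\bar s)p$, we conclude that $\|\Psi_{\bar s}(Z)-\Psi_{\bar s}(\gamma(\bar s))\|\le\delta$. Lemma A.2 gives $\rho\le\kappa\delta$, a contradiction.

Finally, $s(t)\to1$, so all limit points of the run lie within $r$ of $\gamma(1)$. By Lemma A.2, this ball contains no amplifying point and no equilibrium other than $\gamma(1)$. Theorem 4.1 gives $X_t\to\gamma(1)$. ∎

*Theorem 5.2.* If $X^*$ is not amplifying, apply Theorem 5.1 with $p=X^*$ and $\gamma\equiv X^*$.

Conversely, suppose that $X^*$ is amplifying and proportionally stable with constant $C$. Let $\lambda\ge1$ be the largest real eigenvalue of $Db(X^*)$, and let $f$ be a corresponding left eigenvector of dual norm $1$. Since $K-X^*$ spans the tangent space, there is a unit vector $u$ pointing from $X^*$ into $K$ with $f(u)\neq0$.

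Fix $\bar s\in(0,1/\lambda)$, and choose $\bar\alpha\in(0,1)$ with $F(\bar\alpha)=\bar s$. Let $\mathcal C$ be the closed ball of radius $C\delta$ about $X^*$ in $K$. For small $\delta$, the map $\mathbf 1-sDb$ is invertible on $[0,\bar s]\times\mathcal C$.

Start the $n$th run at time $n$, with exact gradients. Place the learners with $\alpha<\bar\alpha$ at $X^*$, and the others at $X^*+\delta u/(1-\bar s)$, which lies in $K$ for small $\delta$. These runs start within $\delta$ of $X^*$, so for large $n$ they remain in $\mathcal C$. The times $t_n=n+\lceil n^{\bar\alpha}\rceil$ are therefore admissible.

By Proposition A.3, (4) and Lemma A.1(a), any limit point $Z\in\mathcal C$ of $X_{t_n}$ satisfies
$$Z=\bar s\,b(Z)+(1-\bar s)X^*+\delta u .$$
As $\delta\downarrow0$, this gives $(\mathbf 1-\bar sDb(X^*))(Z-X^*)=\delta u+o(\delta)$. Applying $f$,
$$\delta\,|f(u)|\le(1-\bar s\lambda)\,C\delta+o(\delta).$$
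Divide by $\delta$, let $\delta\downarrow0$, and then let $\bar s\uparrow1/\lambda$. We obtain $f(u)=0$, a contradiction. ∎
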